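\documentclass[aps,pra,reprint,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Ksp}{\mathcal{K}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\liec}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\slin}{\mathfrak{sl}}
\newcommand{\fn}{\mathbf{n}}
\newcommand{\fm}{\mathbf{m}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\fe}{\mathbf{e}}
\newcommand{\DI}{\Psi_{\mathrm{DI}}}

\begin{document}

\title{Complete controllability of dipolar bosons on a lattice ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The orientation of the dipoles is a natural global control for ultracold polar gases. In this work, we determine which operations it generates in the extended Bose-Hubbard ring, for any number of sites $L\geq3$, any number of bosons $N\geq2$ and any finite on-site interaction. We prove that odd rings are completely controllable and that the two parity sectors of even rings can be controlled independently. The only further constraints affect two bosons on an even ring: a known dipolar-immune state, and an additional splitting at $L=4$. Switching between the axial orientation and one generic tilted orientation is sufficient. As a consequence, we obtain the optimal fidelity between any two states and show that it is attained exactly in finite time. In particular, the symmetry bounds for entangled current states, previously tested numerically in small systems, are sharp at every size.
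\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Preparing a many-body state with a few external fields is a basic task in quantum simulation and sensing. Quantum optimal control (QOC) supplies efficient algorithms to search for suitable fields~\cite{koch}. However, a search that fails does not prove that its target is out of reach, and one that succeeds says little about larger systems.

What can be reached is decided by the dynamical Lie algebra of the system~\cite{jurdjevic,dalessandro}. Every symmetry restricts this algebra~\cite{zeier}, but listing the geometric symmetries is not enough, since globally driven systems can have hidden ones~\cite{gargiulo}. For lattice bosons, controllability has been proved for a double well~\cite{giorda} and for open chains with an odd number of sites in a tunable superlattice~\cite{hu}. In both cases the one-body terms of the Hamiltonian are among the controls.

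Dipolar atoms in atomtronic circuits~\cite{amico} offer a different possibility. Turning the polarization changes only the interaction, and this suffices to create vortices~\cite{klaus} and circulation in a three-well ring~\cite{stirring}. Briongos-Merino \textit{et al.}~\cite{source} proposed optimizing the two polarization angles to prepare entangled current (EC) states~\cite{haug} on a lattice ring. They identified two obstructions, inversion parity and a two-boson dipolar-immune (DI) state, and reached the resulting fidelity bounds numerically for two and three bosons. They also computed the Lie algebra of twelve systems, with Hilbert-space dimensions up to 36, in a larger model where the pair interactions are tuned independently. Whether the physical control, with its two angles, is subject to other obstructions was left unproved.

In this work, we settle that question for all ring sizes, particle numbers and finite couplings. We also show that a single on-off control is as powerful as the two continuous angles. The main difficulty is that the dipolar energies are highly degenerate, so that different tunneling processes can cancel and protect unknown subspaces. We rule this out with explicit inequalities for the dipolar interaction on the ring.

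This work is organized as follows. Section~\ref{sec:model} sets up the model. Section~\ref{sec:control} classifies its Lie algebra, and Sec.~\ref{sec:preparation} derives the optimal fidelities. Sections~\ref{sec:hardcore} and~\ref{sec:experiment} address strong on-site repulsion and practical aspects, and Sec.~\ref{sec:conclusion} concludes. The proofs are given in the appendices.

\section{\label{sec:model}Dipolar control of the ring}

We use the model of Ref.~\cite{source}. There are $N$ bosons on $L$ sites, labeled modulo $L$, and site $j$ lies at azimuth $2\pi j/L$ on a circle in the $xy$ plane. The drift Hamiltonian is $\hat H_0=-J\hat T+U\hat D$, with
\begin{equation}
\hat T=\sum_j(\hat a^\dagger_{j+1}\hat a_j+\mathrm{H.c.}),\quad
\hat D=\frac12\sum_j\hat n_j(\hat n_j-1).
\end{equation}
The dipoles point along the spherical angles $(\theta,\phi)$. We write $g=U_d/d^3$ for the dipolar strength at the lattice spacing $d$, and define
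\begin{equation}
s_r=\sin\frac{\pi r}{L},\qquad w_r=\frac{s_1^3}{|s_r|^3},\qquad w_0=0 ,
\end{equation}
where the index of $w$ is taken modulo $L$. Thus $w_{-r}=w_r$ and $1=w_1>w_2>\dots>w_{\lfloor L/2\rfloor}>0$.

The chord joining sites $j$ and $k$ is perpendicular to the direction of azimuth $\pi(j+k)/L$. Therefore, the full Hamiltonian reads
\begin{equation}
\label{eq:H}
\hat H(\theta,\phi)=\hat H_\perp-3g\sin^2\!\theta\;\hat C_\phi ,\qquad \hat H_\perp=\hat H_0+g\hat V,
\end{equation}
where, with $\omega=e^{2\pi i/L}$,
\begin{align}
\hat V&=\sum_{j<k}w_{j-k}\,\hat n_j\hat n_k,\qquad
\hat Q=\sum_{j<k}w_{j-k}\,\omega^{j+k}\,\hat n_j\hat n_k,\\
\hat C_\phi&=\sum_{j<k}w_{j-k}\sin^2\!\Big[\frac{\pi(j+k)}{L}-\phi\Big]\hat n_j\hat n_k\nonumber\\
&=\tfrac12\big[\hat V-\operatorname{Re}(e^{-2i\phi}\hat Q)\big].\label{eq:C}
\end{align}
Throughout, $L\geq3$, $N\geq2$, $J\neq0$, $g\neq0$, and $U$ is any real number.

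The dipolar energy of a Fock state $\ket{\fn}$ in every orientation is fixed by the pair
\begin{equation}
\chi(\fn)=\big(V(\fn),Q(\fn)\big),
\end{equation}
which we call its \emph{signature}. We say that $\phi$ is \emph{generic} if, for any four Fock states, $C_\phi(\fn_1)-C_\phi(\fn_2)=C_\phi(\fn_3)-C_\phi(\fn_4)$ implies $\chi(\fn_1)-\chi(\fn_2)=\chi(\fn_3)-\chi(\fn_4)$.

This is a mild condition. By Eq.~(\ref{eq:C}), it can fail only if $e^{2i\phi}$ is a root of one of finitely many nonzero polynomials $\bar y\zeta^2-2x\zeta+y$, whose coefficients are algebraic numbers. Hence only finitely many azimuths are excluded for given $L$ and $N$. Moreover, by the Hermite-Lindemann theorem, any nonzero rational number of radians is generic for all $L$ and $N$ at once.

A protocol of duration $t_c$ takes an initial state $\ket{\Psi_0}$ to $\ket{\Psi(t_c)}$, and its fidelity with a target is $F=|\braket{\Psi_{\mathrm T}}{\Psi(t_c)}|^2$. The targets of main interest are the EC states
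\begin{equation}
\ket{\Psi_{\mathrm{EC}}}=\sum_{k\in\Omega}\frac{(\hat b_k^\dagger)^N}{\sqrt{KN!}}\ket{\mathrm{vac}},\quad
\hat b_k^\dagger=\sum_j\frac{\omega^{kj}}{\sqrt L}\,\hat a_j^\dagger,
\end{equation}
where $\Omega$ contains $K$ winding numbers that are distinct modulo $L$.

\section{\label{sec:control}Controllability}

We first list the subspaces that no protocol can connect. For even $L$, the inversion $\hat I$, which maps $j\to j+L/2$, commutes with Eq.~(\ref{eq:H}). It splits the Hilbert space $\Hil$ into parity sectors $\Hil_\pm$ of dimensions
\begin{equation}
\frac12\left[\binom{N+L-1}{N}\pm f\right].
\end{equation}
Here $f$ counts the Fock states fixed by $\hat I$, so $f=\binom{N/2+L/2-1}{N/2}$ for even $N$ and $f=0$ for odd $N$. For even $L$ and $N=2$, the state
\begin{equation}
\ket{\DI}=\frac1{\sqrt{2L}}\sum_j(-1)^j(\hat a_j^\dagger)^2\ket{\mathrm{vac}}
\end{equation}
is annihilated by $\hat T$, $\hat V$ and $\hat Q$, and has energy $U$ and parity $(-1)^{L/2}$. We denote by $\Hil'_\pm$ the parts of $\Hil_\pm$ orthogonal to it. These two obstructions were found in Ref.~\cite{source}.

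There is one more. For $L=4$ and $N=2$, the odd sector is the sum of two doublets $\mathcal D_0$ and $\mathcal D_1$. The doublet $\mathcal D_j$ is spanned by
\begin{equation}
\label{eq:doublets}
(1-\hat I)\,\hat a^\dagger_j\hat a^\dagger_{j+1}\ket{\mathrm{vac}},\quad
(1-\hat I)(\hat a^{\dagger2}_j+\hat a^{\dagger2}_{j+1})\ket{\mathrm{vac}}.
\end{equation}
Both vectors are eigenvectors of $\hat D$, $\hat V$ and $\hat Q$, and $\hat T$ maps each to a multiple of the other. Hence each doublet is invariant.

Accordingly, we define the \emph{blocks} $\Hil_b$ as
\begin{equation}
\label{eq:blocks}
\begin{array}{ll}
\Hil, & L\text{ odd},\\[2pt]
\Hil_+,\ \Hil_-, & L\text{ even},\ N\geq3,\\[2pt]
\Hil'_+,\ \Hil'_-,\ \mathbb C\ket{\DI}, & L\geq6\text{ even},\ N=2,\\[2pt]
\Hil'_+,\ \mathcal D_0,\ \mathcal D_1,\ \mathbb C\ket{\DI},\quad & L=4,\ N=2.
\end{array}
\end{equation}
Our main result is that this list is complete.

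\begin{theorem}
\label{thm:algebra}
Let the allowed orientations include $\theta=0$ and one orientation with $\sin\theta\neq0$ and generic $\phi$. Let $\lie$ be the real Lie algebra generated by the corresponding operators $i\hat H(\theta,\phi)$. Then
\begin{equation}
\label{eq:main}
\lie=\bigoplus_b\su(\Hil_b)\;\oplus\;\mathfrak z,
\end{equation}
where $\mathfrak z$ consists of operators that are scalar on each block.

If all orientations are allowed, then $\dim\mathfrak z=1$ when $L$ or $N$ is odd. When both are even, $\dim\mathfrak z$ is $2$ for $U\neq0$ and $1$ for $U=0$, except that it is larger by one for $L=4$, $N=2$.
\end{theorem}

In particular, every odd ring generates the full algebra $\mathfrak u(\Hil)$. Table~\ref{tab:dims} evaluates the theorem for some even rings. For $U\neq0$, it returns all twelve dimensions that Ref.~\cite{source} obtained numerically with independent pair controls. Some condition on $\phi$ is necessary when only two orientations are used, since for $\phi=0$ the reflection $j\to-j$ is also conserved.

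\begin{table}[tbp]
\centering
\begin{tabular}{cc|ccc}\hline\hline
$L$ & $N$ & Block dimensions & $\dim\mathfrak z$ & $\dim\lie$\\ \hline
4 & 2 & $5,2,2,1$ & 3 & $33^*$\\
4 & 3 & $10,10$ & 1 & $199^*$\\
4 & 4 & $19,16$ & 2 & $617^*$\\
4 & 5 & $28,28$ & 1 & $1567$\\
6 & 2 & $12,8,1$ & 2 & $208^*$\\
6 & 4 & $66,60$ & 2 & $7956$\\ \hline\hline
\end{tabular}
\caption{Dimensions given by Theorem~\ref{thm:algebra} for $U\neq0$, with all orientations allowed. The starred values also appear in Table~I of Ref.~\cite{source}.}
\label{tab:dims}
\end{table}

The proof has three stages. First, we isolate the transitions out of the \emph{bunched} states, in which all bosons share one site. These transitions have the largest possible change in $V$, and the phase of the change in $Q$ identifies the bond. They give full control over small subspaces. Separating transitions by their frequencies is a standard technique~\cite{turinici,altafini}, although here the usual nondegeneracy assumptions fail. Second, control over three levels extends to the smallest invariant subspace that contains them. This extension principle is also known~\cite{hulse}. Both stages are carried out in Appendix~\ref{ap:algebra}.

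The third stage, which is the central one, shows that nothing is left over.

\begin{proposition}
\label{prop:nodark}
Let $\phi$ be generic. Every nonzero subspace invariant under $\hat H_\perp$ and $\hat C_\phi$ contains a vector with nonzero amplitude on a bunched state.
\end{proposition}

The idea is to take the most concentrated Fock configurations that occur in the subspace and move one boson inward. The resulting amplitude must vanish, so it has to be canceled by a second configuration with the same signature. Appendix~\ref{ap:nodark} shows that the configuration and the boson can be chosen so that no such partner exists. This is a many-body relative of the graph infection, or zero forcing, arguments used for spin networks~\cite{burgarth1,burgarth2}.

\section{\label{sec:preparation}Optimal state preparation}

Theorem~\ref{thm:algebra} fixes the best fidelity for every pair of states. Let $\hat P_b$ be the projector onto $\Hil_b$.

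\begin{theorem}
\label{thm:fidelity}
For normalized $\ket{\Psi_0}$ and $\ket{\Psi_{\mathrm T}}$, no orientation protocol has a fidelity larger than
\begin{equation}
\label{eq:Fmax}
F_{\max}=\Big(\sum_b\|\hat P_b\Psi_0\|\,\|\hat P_b\Psi_{\mathrm T}\|\Big)^2 .
\end{equation}
Fix two orientations as in Theorem~\ref{thm:algebra}. There are finite $t_*$ and $M_*$, independent of the two states, such that for every $t_c\geq t_*$ the value $F_{\max}$ is attained exactly by alternating these orientations in at most $M_*$ steps.
\end{theorem}

The proof is in Appendix~\ref{ap:reach}. The steps may have different durations.

Consider now $J>0$, and let $\ket{\Psi_0}$ be the ground state of $\hat H_\perp$. Tunneling connects all Fock states, so by the Perron-Frobenius theorem this state is unique and has positive amplitudes. It is therefore translation invariant. For even $L$, it follows that $\ket{\Psi_0}$ has even parity and is orthogonal to $\ket{\DI}$, which changes sign under a translation by one site. Thus $\ket{\Psi_0}$ lies in a single block, and \emph{every} state of that block can be prepared exactly.

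The component $k$ of an EC state has parity $(-1)^{kN}$. For $N=2$, the overlap of $(\hat b_k^\dagger)^2\ket{\mathrm{vac}}/\sqrt2$ with $\ket{\DI}$ is $L^{-1/2}$ if $2k\equiv L/2\pmod L$, and zero otherwise. Equation~(\ref{eq:Fmax}) then gives $F_{\max}=1$ for odd $L$, and
\begin{equation}
\label{eq:EC}
F_{\max}=
\begin{cases}
1-\dfrac{|\Omega\cap\{L/4,3L/4\}|^2}{KL}, & N=2,\ 4\mid L,\\[8pt]
\dfrac{|\{k\in\Omega: kN\text{ even}\}|}{K}, & \text{otherwise},
\end{cases}
\end{equation}
for even $L$. These expressions were derived as upper bounds in Eqs.~(8) and (10) of Ref.~\cite{source}. Theorem~\ref{thm:fidelity} shows that they are attained for all $L$, $N$, $\Omega$ and $U$.

\section{\label{sec:hardcore}Strong on-site repulsion}

Both theorems hold at any finite $U$, including the ratio $U/J=74$ that Ref.~\cite{source} takes from the experiment of Ref.~\cite{baier}. Strong repulsion therefore does not forbid multiple occupancy, but it makes it slow to produce.

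Let $J,U>0$ and $N\leq L$, and let $F_{\mathrm{HC}}$ be the weight of the target on Fock states with at most one boson per site. We show in Appendix~\ref{ap:hardcore} that any protocol starting from the ground state obeys
\begin{align}
\label{eq:slow}
\sqrt F&\leq\sqrt{F_{\mathrm{HC}}}+\sqrt\eta,\\
\eta&=\frac1U\left[2NJ+|g|N(N-1)\Big(\frac12+\frac{6Jt_c}{\hbar}\Big)\right].\nonumber
\end{align}
At fixed $N$ and large $U$, exceeding $F_{\mathrm{HC}}$ by a fixed margin thus takes a time at least of order $\hbar U/(J|g|)$.

For EC states, the same appendix gives
\begin{equation}
\label{eq:FHC}
F_{\mathrm{HC}}=\frac{N!}{KL^N}\sum_{k,k'\in\Omega}c_{k-k'} ,
\end{equation}
where $c_q$ is the coefficient of $x^N$ in $[1-(-x)^{L/h}]^h$, with $h=\gcd(q,L)$. If $N(k-k')\not\equiv0\pmod L$ for all distinct $k,k'\in\Omega$, only the diagonal terms survive. We then recover the value $L!/[L^N(L-N)!]$ of Ref.~\cite{source}. Otherwise the cross terms must be kept. For instance, $L=N=3$ and $\Omega=\{-1,0,1\}$ give $2/3$ rather than $2/9$.

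\section{\label{sec:experiment}Experimental considerations}

Theorem~\ref{thm:fidelity} requires only an axial bias field and one transverse field of fixed direction that can be switched on and off. Any nonzero tilt is sufficient in principle. If each sudden switch is replaced by a ramp of duration $\tau$, the propagator changes in norm by at most $3M_*|g|N(N-1)\tau/(2\hbar)$, because no pair energy varies by more than $3|g|$.

We do not obtain an upper bound on $t_*$ or $M_*$. They depend on the system size, the couplings and the two orientations. Finding short protocols remains a task for numerical QOC, for which Eq.~(\ref{eq:Fmax}) supplies the exact value to aim at.

\section{\label{sec:conclusion}Conclusion}

In this work, we have classified the dynamics generated by the dipole orientation in a Bose-Hubbard ring. For three or more bosons, inversion parity is the only constraint on state transfer, and it is absent on odd rings. For two bosons, the DI state and the doublets of the four-site ring complete the list. All of this control is available with a single binary field, and the corresponding fidelity limits are reached exactly.

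Two questions remain open. One is how the shortest control time scales with $L$ and $N$. The other is the classification in the strict hard-core model, where the bunched states used in our proof are absent.

\appendix

\section{\label{ap:nodark}Invariant subspaces}

We write $\fe_j$ for the occupation vector of one boson at site $j$. All the dipolar operators have the form $\sum_{j<k}W_{jk}\hat n_j\hat n_k$, with $W$ symmetric and $W_{jj}=0$. Adding a boson at site $y$ to a configuration $\fm$ raises their value by $\sum_zm_zW_{yz}$.

Translations of the ring multiply $Q$ by a phase, the reflection $j\to-j$ conjugates it, and both leave $V$ unchanged. Hence they preserve equality of signatures.

\subsection{A convexity property}

\begin{lemma}
\label{lem:convex}
Let $L\geq5$, and let $m_{k+1}=0$ or $m_{k-1}=0$. Then $\fm+2\fe_k$ and $\fm+\fe_{k-1}+\fe_{k+1}$ have different signatures.
\end{lemma}

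\begin{proof}
By symmetry, take $k=0$ and $m_1=0$. It suffices to separate the two states with $C_{-\pi/L}$, for which $W_{yz}=w_{y-z}s^2_{y+z+1}$. The value on the second state minus that on the first is
\begin{equation}
w_2s_1^2+\sum_zm_z\,(W_{1,z}+W_{-1,z}-2W_{0,z}).
\end{equation}
The first term is positive, so we need only show that each bracket with $z\neq1$ is nonnegative. For $z=0$ and $z=-1$ this holds because $W_{0,z}=0$. For $2\leq z\leq L-2$ the claim is
\begin{equation}
\label{eq:three}
\frac{s_{z+2}^2}{s_{z-1}^3}+\frac{s_z^2}{s_{z+1}^3}\geq\frac{2s_{z+1}^2}{s_z^3}.
\end{equation}

Put $\rho=s_z/s_{z+1}$ and $\epsilon=s_1^2/s_z^2$. If $\rho^5\geq2$, the second term on the left is already large enough. Otherwise we use the inequality of arithmetic and geometric means, together with $s_{n-1}s_{n+1}=s_n^2-s_1^2$. The left side is then at least
\begin{equation}
\frac{2s_{z+2}s_z}{(s_{z-1}s_{z+1})^{3/2}}
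=\frac{2s_{z+1}^2}{s_z^3}\,\frac{1-\rho^2\epsilon}{(1-\epsilon)^{3/2}} .
\end{equation}
This proves Eq.~(\ref{eq:three}) for $\rho\leq1$.

The remaining range $1<\rho<2^{1/5}$ does not occur for $L=5$, where $\rho$ is $1$ or $2\cos(\pi/5)$. For $L\geq6$ we have $\epsilon\leq s_1^2/s_2^2\leq1/3$, and $\rho^2<2^{2/5}<4/3$. Therefore
\begin{equation*}
(1-\epsilon)^{3/2}\leq(1-\epsilon)\Big(1-\frac\epsilon2\Big)\leq1-\frac{4\epsilon}3\leq1-\rho^2\epsilon .\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nodark}}

Let $\Msp\neq0$ be invariant, and let $S$ be the set of Fock states on which some vector of $\Msp$ has nonzero amplitude. Define the spread about site $x$ by
\begin{equation}
\Delta_x(\fn)=\sum_jn_j\operatorname{dist}(j,x),
\end{equation}
with distances measured along the ring. Let $\Delta$ be its minimum over all $\fn\in S$ \emph{and all sites} $x$. We must show that $\Delta=0$. Suppose that $\Delta\geq1$, and label the sites so that the minimum occurs at $x=0$.

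The space $\Msp$ is spanned by eigenvectors of $\hat C_\phi$. Choose one, $\ket\psi$, whose support contains a state with $\Delta_0=\Delta$, and let $\Sigma$ be the set of all such states in its support. Since $\phi$ is generic, \emph{all states in $\Sigma$ have the same signature}.

Call a hop of one boson to a neighboring site inward or outward if it lowers or raises $\Delta_0$ by one. Let $\fn'$ arise from $\ft\in\Sigma$ by an inward hop. Then $\fn'\notin S$, and so
\begin{equation}
0=\mel{\fn'}{\hat H_\perp}{\psi}=-J\sum_{\fn}\mel{\fn'}{\hat T}{\fn}\braket{\fn}{\psi}.
\end{equation}
Only states of $\Sigma$ contribute, and the term $\fn=\ft$ is nonzero. Hence there is a \emph{partner} $\ft'\in\Sigma$, different from $\ft$, that arises from $\fn'$ by an outward hop.

Put $r=\lfloor L/2\rfloor$ and $r'=L-1-r$. We call $1,\dots,r$ the right sites and $-1,\dots,-r'$ the left sites. The outward hops are $z\to z+1$ for $0\leq z<r$, $-z\to-z-1$ for $0\leq z<r'$, and, for even $L$, $-r'\to r$.

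\emph{Step 1: some state of $\Sigma$ has no bosons on the left.} Choose $\ft\in\Sigma$ minimizing the left spread $\sum_{z=1}^{r'}z\,t_{-z}$. Break ties by minimizing $(t_{-r'},\dots,t_{-1})$ lexicographically. Suppose that a left site is occupied, and let $-k$ be the outermost one. Move a boson from $-k$ to $-k+1$, and consider the outward hop that produces a partner.

If this hop does not end on a left site, $\ft'$ has a smaller left spread than $\ft$. If it ends on $-z$ with $z<k$, then $\ft'$ has the same left spread and is lexicographically smaller. Both cases contradict the choice of $\ft$. If it ends on $-k$, then $\ft'=\ft$.

The only other possibility is the hop $-k\to-k-1$ with $k+1\leq r'$, which requires $L\geq5$. Then $\ft=\fm+2\fe_{-k}$ and $\ft'=\fm+\fe_{-k+1}+\fe_{-k-1}$, with $m_{-k-1}=0$. Lemma~\ref{lem:convex} excludes this. So $\ft$ has no bosons on the left.

\emph{Step 2: half of the bosons are at the center.} Among the states of $\Sigma$ with no bosons on the left, now choose $\ft$ to maximize $(t_r,\dots,t_1)$ lexicographically. Since $\Delta$ was minimized over the center as well,
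\begin{equation}
\label{eq:median}
0\leq\Delta_1(\ft)-\Delta_0(\ft)=t_0-(N-t_0).
\end{equation}
Let $j$ be the innermost occupied right site, which exists because $\Delta\geq1$. Move a boson from $j$ to $j-1$. An outward hop from a site $z\geq j$ would give a lexicographically larger state, and the hop $j-1\to j$ restores $\ft$. Therefore, the partner must come from the hop $0\to-1$ or, if $j\geq2$, from $0\to1$.

\emph{Step 3: there is no partner for $j=1$.} Here $\ft=\fm+\fe_1$ and $\ft'=\fm+\fe_{-1}$. Put $b=\sum_{z=1}^rm_z$ and $\alpha=2\pi/L$. Equation~(\ref{eq:median}) gives $m_0\geq b+1$. We have
\begin{equation}
\operatorname{Im}[Q(\ft)-Q(\ft')]=\sum_{z=0}^rm_zA_z,
\end{equation}
with $A_z=w_{z-1}\sin[\alpha(z+1)]-w_{z+1}\sin[\alpha(z-1)]$. Now $A_0=2\sin\alpha$ and $A_1=0$. For $2\leq z\leq r$,
\begin{align}
A_z={}&2w_{z-1}\sin\alpha\cos(\alpha z)\nonumber\\
&+(w_{z-1}-w_{z+1})\sin[\alpha(z-1)]\geq-2\sin\alpha,
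\end{align}
because the last product is nonnegative. The sum is thus at least $2(m_0-b)\sin\alpha>0$, and the signatures differ.

\emph{Step 4: there is no partner for $j\geq2$.} Here $L\geq4$, $\ft=\fm+\fe_0+\fe_j$ and $\ft'=\fm+\fe_{\pm1}+\fe_{j-1}$. The configuration $\fm$ occupies only site $0$ and sites $j,\dots,r$. With $b=\sum_{z=j}^rm_z$, Eq.~(\ref{eq:median}) gives $m_0\geq b$. We find
\begin{align}
\label{eq:Vdiff}
V(\ft')-V(\ft)={}&m_0(1+w_{j-1}-w_j)+\sum_{z=j}^rm_zG_z\nonumber\\
&+w_{j-1\mp1}-w_j,
\end{align}
where $G_z=w_{z-j+1}-w_{z-j}+w_{z\mp1}-w_z$. Since $w_{z-j+1}\geq w_z$ and $w_{z-j}\leq1$, we have $G_z\geq-1$. Consequently,
\begin{equation}
V(\ft')-V(\ft)\geq m_0(w_{j-1}-w_j)+w_{j-1\mp1}-w_j .
\end{equation}

If $N\geq3$, then $m_0\geq1$ and the first term is positive. The remainder is nonnegative, except for the upper sign with $j=2$. In that case the total is at least $1-2w_2>0$, because $w_2\leq2^{-3/2}$.

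If $N=2$, then $\fm=0$. For the upper sign, Eq.~(\ref{eq:Vdiff}) equals $w_{j-2}-w_j\neq0$. For the lower sign, $Q(\ft')=\omega^{-2}Q(\ft)\neq Q(\ft)$.

In every case the signatures differ, so $\ft$ has no partner. This contradiction shows that $\Delta=0$. \hfill$\square$

\section{\label{ap:algebra}Generation of the Lie algebra}

The blocks are invariant for every orientation, so it suffices to prove Eq.~(\ref{eq:main}) for the algebra $\lie$ generated by $i\hat H_\perp$ and one generic $i\hat C_\phi$. Its complex span $\liec$ is closed under commutators and adjoints.

We work in one sector at a time. For odd $L$, the sector is $\Hil$ and we set $\ell=L$. For even $L$, it is $\Hil_\pm$ and we set $\ell=L/2$. In the even case, the ket of a Fock state $\fn$ not fixed by $\hat I$ will stand for $(1\pm\hat I)\ket\fn/\sqrt2$.

A subspace $\Ksp$ of a sector is \emph{controlled} if the restriction of $\liec$ to the sector contains $\slin(\Ksp)$, the traceless operators on $\Ksp$ extended by zero. We use one elementary fact repeatedly. If $\Ksp_1\perp\Ksp_2$ are nonzero, the operators $\ketbra{x}{y}$ with $x\in\Ksp_1$ and $y\in\Ksp_2$, together with their adjoints, generate $\slin(\Ksp_1\oplus\Ksp_2)$.

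\subsection{Extension of control}

The following is a version of the extension lemma of Ref.~\cite{hulse}. We include a short proof.

\begin{lemma}
\label{lem:extend}
If $\Ksp$ is controlled and $\dim\Ksp\geq3$, then the smallest invariant subspace $\overline\Ksp$ containing it is controlled.
\end{lemma}

\begin{proof}
Let $\hat A$ be $\hat H_\perp$ or $\hat C_\phi$, and let $u,v,y\in\Ksp$ be orthonormal. Then
\begin{align}
\big[[\hat A,\ketbra{u}{v}],\ketbra{v}{y}\big]={}&\hat A\ketbra{u}{y}-\mel{v}{\hat A}{v}\ketbra{u}{y}\nonumber\\
&-\mel{y}{\hat A}{u}\ketbra{v}{v}.
\end{align}
This equals $\ketbra{x}{y}$ plus an element of $\slin(\Ksp)$, where $x$ is the component of $\hat Au$ orthogonal to $\Ksp$. Commutators with $\slin(\Ksp)$ give $\ketbra{x}{y'}$ for all $y'\in\Ksp$. Hence $\Ksp+\mathbb C\hat Au$ is controlled. We repeat this until the subspace is invariant.
\end{proof}

\subsection{Isolated transitions}

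Decompose $\hat H_\perp$ into eigenoperators of the map $[\hat C_\phi,\,\cdot\,]$. Each component is a polynomial in this map applied to $\hat H_\perp$, so it belongs to $\liec$. Since $\phi$ is generic, $\liec$ therefore contains the sum of all hopping matrix elements with any prescribed nonzero change of signature.

Consider a hop $j\to j\pm1$ while the other $N-1$ bosons form the configuration $\fm$. It changes $V$ by
\begin{equation}
\sum_km_k(w_{j\pm1-k}-w_{j-k})\leq N-1,
\end{equation}
with equality only for $\fm=(N-1)\fe_j$. These extremal hops take $\beta_j=N\fe_j$ to $\gamma_j^\pm=(N-1)\fe_j+\fe_{j\pm1}$. They have amplitude $-J\sqrt N$ and change $Q$ by $(N-1)\omega^{2j\pm1}$. This phase identifies the bond modulo $\ell$. Thus $\liec$ contains an operator that acts in each sector as
\begin{equation}
\label{eq:B}
\hat B_j=\ketbra{\gamma_j^+}{\beta_j}+\ketbra{\gamma_{j+1}^-}{\beta_{j+1}} .
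\end{equation}

\subsection{Three or more bosons}

For $N\geq3$, the vectors $\ket{\beta_j}$ and $\ket*{\gamma_j^\pm}$ with $0\leq j<\ell$ are orthonormal. We claim that $\Ksp_j=\operatorname{span}\{\beta_j,\gamma_j^+,\gamma_j^-\}$ is controlled. If $L\neq4$, then $\ell\geq3$, and the claim follows from
\begin{align}
[\hat B_j,\hat B_{j-1}^\dagger]&=\ketbra{\gamma_j^+}{\gamma_j^-},\label{eq:seed1}\\
\big[\hat B_j^\dagger,\ketbra{\gamma_j^+}{\gamma_j^-}\big]&=\ketbra{\beta_j}{\gamma_j^-}.\label{eq:seed2}
\end{align}

For $L=4$ we isolate another transition. In a hop $j\to j\pm1$, each of the other bosons changes $Q$ by an amount of modulus $1$ if it sits on the same bond, and of modulus $(1+w_2^2)^{1/2}$ otherwise. In the latter case it changes $V$ by $1-w_2$ if it is at $j+2$, and by $w_2-1$ if it is at $j\mp1$. Hence the change of signature
\begin{equation}
(N-1)\big(1-w_2,\;(-1)^j(w_2\mp i)\big)
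\end{equation}
singles out, up to inversion, the hop $j\to j\pm1$ with all other bosons at $j+2$. Writing $\delta_j=(N-1)\fe_j+\fe_{j+2}$, we obtain for every $j$ the operators
\begin{equation}
\label{eq:seed3}
\ketbra{\gamma_j^\pm}{\delta_j},\qquad
\big[\hat B_j^\dagger,\ketbra{\gamma_j^+}{\delta_j}\big]=\ketbra{\beta_j}{\delta_j}.
\end{equation}
They generate $\slin(\Ksp_j\oplus\mathbb C\delta_j)$, which proves the claim.

By Lemma~\ref{lem:extend}, $\overline\Ksp_0$ is controlled. Suppose that it contains $\Ksp_j$. The matrix element $\mel*{\beta_{j+1}}{\hat H_\perp^{N-1}}{\gamma_j^+}$ is nonzero, for the following reason. Exactly $N-1$ hops, all across the same bond, are needed to reach $\beta_{j+1}$. For even $L$, its inverted image requires $(N-1)(\ell-1)+\ell>N-1$ hops and does not contribute.

Hence $\overline\Ksp_0$ is not orthogonal to $\Ksp_{j+1}$. Being invariant under $\slin(\Ksp_{j+1})$, it contains $\Ksp_{j+1}$. By induction it contains every $\ket{\beta_j}$. Its orthogonal complement in the sector is invariant and has no amplitude on bunched states, so it vanishes by Proposition~\ref{prop:nodark}. The whole sector is controlled.

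\subsection{Two bosons}

For $N=2$, put $\pi_j=\fe_j+\fe_{j+1}$ and $\ket{u_j}=\ket{\beta_j}+\ket{\beta_{j+1}}$. Then $\hat B_j=\ketbra{\pi_j}{u_j}$ and
\begin{equation}
[\hat B_j,\hat B_{j+1}^\dagger]=\braket{u_j}{u_{j+1}}\ketbra{\pi_j}{\pi_{j+1}} .
\end{equation}
The overlap $\braket{u_j}{u_{j+1}}$ is $1$ for $\ell\geq3$. For $L=4$, it is $2$ in the even sector and $0$ in the odd sector.

Whenever the overlap is nonzero, further commutators give all $\ketbra{\pi_i}{u_j}$. The span $\Ksp$ of all $\pi_j$ and $u_j$ is then controlled, and its dimension is at least three. A combination $\sum_jc_j\ket{\beta_j}$ is orthogonal to every $u_j$ only if $c_{j+1}=-c_j$. This is impossible for odd $L$ and gives $\ket{\DI}$ for even $L$. By Lemma~\ref{lem:extend} and Proposition~\ref{prop:nodark}, $\overline\Ksp$ is controlled and equals $\Hil$ or $\Hil'_\pm$, respectively.

In the odd sector of $L=4$, the operator $\hat B_j$ acts only on the doublet $\mathcal D_j$. Hence $\hat B_0$, $\hat B_1$ and their adjoints generate $\slin(\mathcal D_0)\oplus\slin(\mathcal D_1)$.

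\subsection{Independence of the sectors}

Let $\lie'$ be obtained from $\lie$ by removing the scalar part on each block, and let $\mathfrak s=\bigoplus_b\su(\Hil_b)$. If $\lie'=\mathfrak s$, then $[\lie,\lie]=\mathfrak s$ and Eq.~(\ref{eq:main}) follows. For odd $L$ this is already proved.

For even $L$, write $\mathfrak s=\mathfrak s_+\oplus\mathfrak s_-$ according to parity. We have shown that $\lie'$ projects onto both summands. By Goursat's lemma, $\lie'=\mathfrak s$ unless the summands have isomorphic nonzero quotients. If both are simple, the only alternative is that $\lie'$ is the graph of an isomorphism between them.

For even $N$ there are no such quotients. The two blocks differ in dimension by $f>0$ when $N\geq4$, and by $L/2\pm1>0$ when $N=2$ and $L\geq6$. For $L=4$ and $N=2$, the summands are $\su(5)$ and $\su(2)\oplus\su(2)$.

For odd $N$ the dimensions agree, and we must exclude a graph. An isomorphism has the form $X\mapsto WXW^\dagger$ or $X\mapsto-WX^{T}W^\dagger$ with $W$ unitary. Thus it either preserves all spectra or reverses the sign of all spectra.

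Equations~(\ref{eq:seed1}), (\ref{eq:seed2}) and (\ref{eq:seed3}) hold in both sectors simultaneously. They provide $\hat E_1,\hat E_2\in\liec$ acting in each sector as $\ketbra{x_1}{y}$ and $\ketbra{x_2}{y}$, with $x_1,x_2,y$ orthonormal. The operator $[\hat E_1,\hat E_1^\dagger]+[\hat E_2,\hat E_2^\dagger]$ has nonzero eigenvalues $1,1,-2$ in both sectors. This excludes the second form.

To exclude the first, note that $\operatorname{tr}(\hat I\hat T)=0$. Indeed, $\hat I\fn-\fn$ is odd under inversion, whereas $\fe_{j\pm1}-\fe_j$ is not for $L\geq4$. As no Fock state is fixed by $\hat I$ for odd $N$, the operator $\hat H_\perp$ has the same trace in both sectors. The first form would then give it the same spectrum in both, so that all its eigenvalues would be degenerate. However, by the Perron-Frobenius theorem, its lowest eigenvalue is simple for $J>0$ and its highest is simple for $J<0$. This completes the proof of Eq.~(\ref{eq:main}).

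\subsection{The center}

With all orientations allowed, the Hamiltonians span the same real space as $\hat H_0$, $\hat V$, $\operatorname{Re}\hat Q$ and $\operatorname{Im}\hat Q$. Thus $\dim\mathfrak z$ is the rank of their vectors of block traces.

The operator $\hat T$ is traceless on every block. This follows from $\operatorname{tr}\hat T=\operatorname{tr}(\hat I\hat T)=0$, from $\hat T\ket{\DI}=0$, and from its form on the doublets. A translation by one site multiplies $\hat Q$ by $\omega^{\pm2}\neq1$, so $\hat Q$ is traceless on every translation-invariant block. The only other blocks are the two doublets. There $\hat Q$ has traces $i$ and $-i$, while $\hat V$ and $\hat D$ have equal traces on both. This accounts for the extra dimension at $L=4$, $N=2$.

It remains to compare $\hat V$, whose total trace is positive, with $U\hat D$. If $L$ or $N$ is odd, each of them has the same trace on all blocks, and the rank is one. For even $L$ and $N=2$, the operator $\hat V$ vanishes on $\ket{\DI}$ and $\hat D$ does not, so their trace vectors are independent.

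Finally, let $L$ and $N\geq4$ be even, and put $\hat Y=\hat V-\frac12\hat D\sum_{r=1}^{L-1}w_r$. Averages over all Fock states satisfy $\overline{n_j(n_j-1)}=2\,\overline{n_jn_k}$ for $j\neq k$, as one sees from the generating function $\prod_j(1-x_j)^{-1}$. Hence $\operatorname{tr}\hat Y=0$. The states fixed by $\hat I$ correspond to $N/2$ bosons on $L/2$ sites. Applying the same identity to them gives
\begin{equation}
\operatorname{tr}(\hat I\hat Y)=\frac{fL}{2}\,w_{L/2}\Big(\overline{n_0n_1}+\frac NL\Big)>0,
\end{equation}
where the average is now over those states. The trace vectors of $\hat V$ and $\hat D$ are again independent. This proves Theorem~\ref{thm:algebra}. \hfill$\square$

\section{\label{ap:reach}Exact reachability}

Every protocol conserves the norms $\|\hat P_b\Psi\|$, so Eq.~(\ref{eq:Fmax}) is an upper bound by the Cauchy-Schwarz inequality in each block.

To attain it, let $X_1$ and $X_2$ be the two operators $-i\hat H/\hbar$ with their block-scalar parts removed, and let $\mathcal S=\prod_b SU(\Hil_b)$. A switching protocol defines a point $(W,\tau_1,\tau_2)$ of the group $G=\mathcal S\times\mathbb R^2$. Here $W$ is the evolution generated by $X_1$ and $X_2$, and $\tau_1,\tau_2$ are the total times spent in each orientation. The physical propagator is $\Phi W$, where $\Phi$ is a phase on each block and depends only on $\tau_1$ and $\tau_2$.

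By Theorem~\ref{thm:algebra}, $(X_1,1,0)$ and $(X_2,0,1)$ generate the Lie algebra of $G$. We use Krener's theorem~\cite{krener,agrachev}: if a family of vector fields generates the tangent space at every point of a manifold of dimension $m$, then the points reached from a given one by at most $m$ forward flows form a set with nonempty interior. Protocols with at most $\dim G$ steps thus reach a set $W_0\mathcal B\times\{(\tau_1,\tau_2)\}$, where $\mathcal B$ is a ball about the identity in a bi-invariant metric on $\mathcal S$.

This ball is invariant under conjugation, and $\mathcal S$ is compact and connected. Hence $(W_0\mathcal B)^n=W_0^n\mathcal B^n=\mathcal S$ for some $n$. Concatenating $n$ protocols, we reach every $W\in\mathcal S$ at the time $t_*=n(\tau_1+\tau_2)$, always with the same $\Phi$. Appending one step of fixed duration gives the same conclusion for any $t_c\geq t_*$, with $M_*=n\dim G+1$.

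The group $SU(\Hil_b)$ is transitive on unit vectors, phases included, whenever $\dim\Hil_b\geq2$. At most one block is one-dimensional. We can therefore choose $W$ so that each $\Phi W\hat P_b\Psi_0$ is parallel to $\hat P_b\Psi_{\mathrm T}$, with a phase common to all blocks. This gives $F=F_{\max}$ and proves Theorem~\ref{thm:fidelity}. \hfill$\square$

\section{\label{ap:hardcore}Bounds at strong repulsion}

Let $\hat H_c=\hat H-\hat H_0$ be the dipolar term. One hop changes it by at most $3|g|(N-1)$. The matrix of $\hat T$ is nonnegative and has norm $2N$, so $\|[\hat H_c,\hat T]\|\leq6|g|N(N-1)$. Since $[\hat H_c,\hat D]=0$, any protocol satisfies
\begin{equation}
\Big|\frac{d}{dt}\langle\hat H_0\rangle\Big|\leq\frac{6J|g|N(N-1)}{\hbar}.
\end{equation}

The ground-state energy is at most $gV(\fn)$ for any Fock state $\fn$ without multiple occupancy. As $0\leq\hat V\leq N(N-1)/2$, initially $\langle\hat H_0\rangle\leq|g|N(N-1)/2$. Using $U\langle\hat D\rangle\leq\langle\hat H_0\rangle+2NJ$, we obtain $\langle\hat D\rangle\leq\eta$ at time $t_c$. The probability of multiple occupancy is at most $\langle\hat D\rangle$. Splitting the overlap with the target into its hard-core part and the rest gives Eq.~(\ref{eq:slow}).

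Finally, the amplitude of $\ket{\Psi_{\mathrm{EC}}}$ on the hard-core Fock state with occupied set $A$ is
\begin{equation}
\sqrt{\frac{N!}{KL^N}}\;\sum_{k\in\Omega}\,\prod_{j\in A}\omega^{kj}.
\end{equation}
The sum of $\prod_{j\in A}\omega^{qj}$ over all sets $A$ of $N$ sites is the coefficient of $x^N$ in
\begin{equation}
\prod_j(1+x\omega^{qj})=\big[1-(-x)^{L/h}\big]^h .
\end{equation}
This proves Eq.~(\ref{eq:FHC}). The coefficient vanishes unless $L/h$ divides $N$, that is, unless $Nq\equiv0\pmod L$.

\end{document}
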